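\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\IC}{\mathrm{IC}}
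\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wZ}{\widetilde{Z}}

\begin{document}
\title[Quantum multiplication on moduli of sheaves on an elliptic surface]{Quantum multiplication by divisors on moduli spaces of sheaves on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S \to \p^1$ be an elliptic surface with a section and integral fibers, and let $M$ be a moduli space of stable sheaves on $S$ whose rank is coprime to the fiber degree. We compute the classical and the quantum multiplication by divisors on $M$, in every rank and dimension, for the curve classes contracted by the natural fibration $M \to \p^n$. If $p_g(S)>0$, no other classes contribute. The answer is written in Nakajima operators and is the analytic continuation of the operator for the Hilbert scheme $S^{[n]}$. For multiplication by divisors, this proves Ruan's conjecture for the birational map $S^{[n]} \dashrightarrow M$.

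The proof factors this map into flops over Uhlenbeck spaces. Each flop is controlled by cosection localization, a local comparison with K3 surfaces, and the quantum cohomology of instanton moduli spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
For Hilbert schemes of points, the quantum multiplication by divisors is known for several classes of surfaces. Okounkov and Pandharipande \cite{OkP} found it for $\BC^2$. J.~Li and W.-P.~Li \cite{LL} found the contribution of the curves contracted by the Hilbert--Chow morphism on any simply connected surface. Oberdieck and Pixton \cite{OP} found it in fiber classes for elliptic surfaces.

Less is known for sheaves of higher rank. Maulik and Okounkov \cite{MO} solved the case of framed sheaves on the plane. On a K3 surface the smooth moduli spaces are deformations of Hilbert schemes. For rank $2$ sheaves on $\p^2$, Li and Qin \cite{LQ} computed $1$-pointed invariants in the classes contracted by the Gieseker--Uhlenbeck morphism. Nesterov \cite{Nes} related the general question to higher rank Donaldson--Thomas theory.

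Throughout the paper $\pi : S \to \p^1$ is a smooth projective elliptic surface with a section $\Sigma$, with integral fibers, and with $\chi := \chi(\CO_S) \geq 1$. It is simply connected, and $K_S = (\chi-2) f$ where $f$ is the fiber class. Fix a rank $r \geq 1$ and Chern classes $c_1, c_2$ such that $r$ is coprime to $c_1 \cdot f$. Let $M$ be the moduli space of torsion-free sheaves with these invariants which are stable on the general fiber. This is the Gieseker moduli space for polarizations close to $f$. By Friedman \cite{Fr} in rank $2$ and Bridgeland \cite{Br} in general, $M$ is empty or a smooth irreducible projective variety of some dimension $2n$, birational to $S^{[n]}$. We assume $n \geq 1$.

The varieties $M$ and $S^{[n]}$ are $K$-equivalent. Ruan's conjecture \cite{Ruan} therefore predicts that their quantum products agree after analytic continuation in the Novikov variables.

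\begin{problem} \label{problem}
Determine the quantum multiplication by divisors on $M$ for all $r$ and $n$, and decide whether it is the analytic continuation of the one on $S^{[n]}$.
\end{problem}

Ruan's conjecture is known for ordinary flops \cite{LLW, LLQW}. It also holds when the two varieties have a common deformation, as for birational hyperk\"ahler manifolds \cite{Huy} and for the stratified Mukai flops of \cite{FW}. Neither result applies here. The flops between $S^{[n]}$ and $M$ have singular exceptional loci in general, and for $\chi \neq 2$ they change the intersection numbers of divisors (Section~\ref{sec:check}).

\subsection{Main results}
The fibration $S^{[n]} \to \mathrm{Sym}^n \p^1 = \p^n$ induces a morphism $M \to \p^n$. We call a curve class \emph{vertical} if it is contracted by this morphism, and write $\ast_\pi$ for the quantum product in which only vertical classes are counted. We solve Problem~\ref{problem} for $\ast_\pi$, and hence completely if $p_g(S)>0$.

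\begin{thm} \label{thm:intro}
There is an algebraic correspondence which induces a graded isometry
\[ \Gamma : H^{\ast}(S^{[n]}) \to H^{\ast}(M), \qquad \Gamma(1) = 1, \]
such that for every $D \in H^2(S^{[n]})$ the operators $D \ast_\pi$ and $\Gamma^{-1} \circ (\Gamma(D) \ast_\pi) \circ \Gamma$ are expansions of the same meromorphic function of the Novikov variables. If $p_g(S)>0$, then $\ast_\pi$ is the full quantum product of $M$.
\end{thm}

The explicit form of the result is Theorem~\ref{thm:main}. It gives all genus $0$ two-point invariants of $M$ in vertical classes. It also gives the \emph{classical} multiplication by divisors on $M$, as Lehn's operator \cite{Lehn} plus finitely many corrections.

We do not prove that $\Gamma$ respects the quantum product of two arbitrary classes. That part of Ruan's conjecture for $M$ remains open.

\subsection{Strategy of the proof}
There are five steps.
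\begin{enumerate}
\item[(a)] Fourier--Mukai transforms connect $S^{[n]}$ to $M$ by a chain of flops indexed by Farey fractions. Each flop is the map $E \mapsto E^{\vee}$ between two Gieseker spaces over their common Uhlenbeck space.
\item[(b)] All spaces in the chain factorize over $\p^1$. Near general points of $\p^1$ they are isomorphic to the corresponding spaces for a K3 surface.
\item[(c)] By cosection localization, a two-point class is the product of $-K_S$ with a Lagrangian cycle. This cycle can be computed locally.
\item[(d)] For the classes not contracted by a flop, the Lagrangian cycles on the two sides are matched by deforming the K3 model.
\item[(e)] The contracted classes and the change of the cup product are degree $2$ endomorphisms of a perverse sheaf on the Uhlenbeck space. We show that both are diagonal, and read off their entries from \cite{MO}. They cancel.
\end{enumerate}
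The formula of \cite{OP} for $S^{[n]}$ then gives the formula for $M$.

\subsection{Related work}
Wall-crossing along sheaves supported on fibers has been studied in depth by Yoshioka \cite{Yos1, Yos2}; we prove the simple version we need. Lagrangian two-point cycles and their computation by deformation are due to Braverman, Maulik and Okounkov \cite{BMO}, and their additivity in products is from \cite{OkP}. Localization by a rational $2$-form was used in \cite{LL} for Hilbert schemes and in \cite{OP} for elliptic surfaces. In the symplectic setting, our correspondence is the limit of graphs that appears in \cite{Huy, MO}. For framed sheaves on $E \times \BC$ and related equivariant surfaces, DeHority \cite{DeH} developed a representation-theoretic approach.

\subsection{Conventions}
We work over $\BC$ with rational coefficients, and $H_\ast$ denotes Borel--Moore homology. Correspondences are composed by convolution with supports \cite[Section 2.7]{CG}. Restrictions and duals of complexes are derived. We identify the groups $H^2$, and dually the curve classes, of smooth projective varieties which are isomorphic in codimension one. The letter $\varepsilon$ is a sufficiently small positive rational number.

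\subsection{Plan of the paper}
Section~\ref{sec:formulas} states the formulas. Steps (a) and (b) are carried out in Section~\ref{sec:moduli}, step (c) in Section~\ref{sec:twopoint}, and steps (d) and (e) in Section~\ref{sec:flop}. Section~\ref{sec:proof} completes the proofs and tests the result in an example.

\section{Main formulas} \label{sec:formulas}
\subsection{The Hilbert scheme}
Let $\mathcal{Z} \subset S \times S^{[n]}$ be the universal subscheme. Then $H^2(S^{[n]})$ is spanned by
\[ D(\alpha) = \pr_{\ast}\big( \ch_2(\CO_{\mathcal Z}) \cdot \alpha \big) \quad (\alpha \in H^2(S)), \qquad \delta = c_1(\pr_\ast \CO_{\mathcal Z}). \]
The vertical curve classes are the classes $\beta = df + kA$, defined by $D(\alpha) \cdot \beta = d \, (\alpha \cdot f)$ and $\delta \cdot \beta = k$. We use the Novikov variables $z^{\beta} = q^d (-p)^k$.

Let $X$ be $S^{[n]}$ or one of the birational models below. For a vertical class $\beta \neq 0$ define operators on $H^{\ast}(X)$ by
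\[ (\Lambda_\beta \, \mu_1, \mu_2) = \langle \mu_1, \mu_2 \rangle^X_{0,\beta}, \qquad \sQ^X = \sum_{\beta \neq 0} z^\beta \Lambda_\beta. \]
The divisor equation reads
\begin{equation} \label{divisor}
D \ast_\pi \ = \ D \cup \ + \sum_{\beta \neq 0} (D \cdot \beta) \, z^\beta \Lambda_\beta.
\end{equation}

Let $\Fq_k(\alpha)$ be the Nakajima operators in the conventions of \cite{OP}. Thus $\Fq_k$ adds $k$ points and $[\Fq_k(\alpha), \Fq_{-k}(\alpha')] = k \int_S \alpha \alpha'$. Normal ordering moves the annihilation operators to the right. Let $\pt \in H^4(S)$ be the point class, and let $\mathsf{e}_f$ be the cup product with $D(f)$. Put
\[ R = \{ (d,k) \in \BZ^2 \mid d>0, \text{ or } d=0 \text{ and } k>0 \}. \]
For $(d,k) \in R$ we define an operator $T_{d,k}$ on $H^{\ast}(S^{[n]})$. For $d=0$ let
\[ T_{0,k} = \Fq_k \Fq_{-k}(\Delta_\ast K_S) \quad (k \geq 2), \qquad T_{0,1} = - \sum_{k \geq 2} T_{0,k}. \]
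For $d > 0$ let
\begin{multline*}
\sum_{k} T_{d,k} \, p^k = (\chi-2) (p - 2 + p^{-1}) \, \mathsf{e}_f \\
+ (\chi-2) \sum_{\ell \geq 2} \frac{d^{\ell-2}}{(\ell-1)!} \sum_{\substack{k_1 + \dots + k_\ell = 0 \\ k_i \neq 0}} k_1^2 \prod_{i=1}^{\ell} \frac{p^{k_i/2} - p^{-k_i/2}}{k_i} \, :\! \Fq_{k_1}(\pt) \Fq_{k_2}(f) \cdots \Fq_{k_\ell}(f) \!: .
\end{multline*}
On $H^{\ast}(S^{[n]})$ the operator $T_{d,k}$ vanishes for $|k|>n$, and it is a polynomial in $d$ for $d>0$. Summing the multiple covers in the main formula of \cite{OP} gives the following statement.

\begin{thm}[Oberdieck--Pixton \cite{OP}] \label{thm:OP}
$\displaystyle \sQ^{S^{[n]}} = \sum_{(d,k) \in R} T_{d,k} \log(1 - q^d p^k)$.
\end{thm}

\subsection{Higher rank}
Let $a$ be the integer with $0 \leq a < r$ and $a \, (c_1 \cdot f) \equiv -1 \pmod r$. Put
\begin{equation} \label{slope}
s = \begin{cases} a/r & \text{if } a/r < 1/2, \\ 1 - a/r - \varepsilon & \text{otherwise,} \end{cases}
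\qquad\quad R_s = \{ (d,k) \in \BZ^2 \mid d>0, \ d + sk \leq 0 \}.
\end{equation}
Only finitely many $T_{d,k}$ with $(d,k) \in R_s$ are nonzero.

\begin{thm} \label{thm:main}
The space $M$ is isomorphic to $S^{[n]}$ in codimension one. There is an algebraic correspondence inducing a graded isometry $\Gamma : H^\ast(S^{[n]}) \to H^\ast(M)$, equal to the identity on $H^0$ and $H^2$, such that for all $D \in H^2$
\begin{align}
\Gamma^{-1} \circ (D \cup) \circ \Gamma & = D \cup \ + \sum_{(d,k) \in R_s} \big( D \cdot (df + kA) \big) \, T_{d,k}, \label{classical} \\
\Gamma^{-1} \circ \sQ^M \circ \Gamma & = \sum_{(d,k) \in R \setminus R_s} T_{d,k} \log(1 - q^d p^k) + \sum_{(d,k) \in R_s} T_{d,k} \log(1 - q^{-d} p^{-k}). \label{quantum}
\end{align}
\end{thm}

Together with \eqref{divisor}, this expresses $D \ast_\pi$ on $M$ in Nakajima operators. Since $\Gamma$ is an isometry which fixes $1$, formula \eqref{classical} also evaluates all intersection numbers of divisors on $M$.

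\section{Moduli spaces} \label{sec:moduli}
\subsection{Fourier--Mukai transforms}
Let $C$ be a fiber of $\pi$. Every object of $D^b(C)$ has a Harder--Narasimhan filtration by shifts of semistable sheaves. We normalize their phases so that $\CO_C$ has phase $1/2$, points have phase $1$, and the sheaves are the objects with all phases in $(0,1]$. Dualizing sends the phase $\varphi$ to $1-\varphi$.

We use the following facts \cite{Br, BK1, BK2}. The relative Fourier--Mukai transform, the tensor product with $\CO(\Sigma)$ and the shift generate a group of autoequivalences of $D^b(S)$. They commute with base change over $\p^1$. On each fiber they preserve semistability and the order of phases, and they act on (rank, degree) through all of $\mathrm{SL}_2(\BZ)$.

For a reduced fraction $s=a/r$ with $r>0$, let $\varphi(s) \in (1/2, 3/2)$ be the phase of the semistable objects of rank $-a$ and degree $r$. It increases with $s$, and $\varphi(0)=1$.

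\begin{defn}
Let $X_s = X_s(n)$ be the moduli space of objects $I \in D^b(S)$ with $\ch(I) = (1,0,-n)$ such that $I|_C \cong \CO_C$ for a general fiber $C$, and such that for every fiber the phases of $I|_C$ lie in $(\varphi(s)-1, \varphi(s)]$.
\end{defn}

Thus $X_0 = S^{[n]}$. Choose an autoequivalence $\Phi_s$ in the above group which takes $(-a,r)$ to $(0,1)$ and $\varphi(s)$ to $1$. It takes $(1,0)$ to a vector $(r,e)$ with $ae \equiv -1 \pmod r$, and every such $e$ occurs for some choice of $\Phi_s$.

\begin{lemma} \label{lemma:gieseker}
The functor $\Phi_s$ identifies $X_s(n)$ with a moduli space of torsion-free sheaves of rank $r$ and fiber degree $e$ which are stable on the general fiber. Every space $M$ as in the introduction is isomorphic to $X_{a/r}(n)$, with $a$ as in \eqref{slope}.
\end{lemma}
\begin{proof}
A complex restricts to a sheaf on every fiber if and only if it is a sheaf which is flat over $\p^1$. If it is locally free on the general fiber, flatness means that it is torsion-free. Conversely, let $E$ be torsion-free of type $(r,e)$ and stable on the general fiber. Then $I = \Phi_s^{-1}E$ is a line bundle of degree $0$ on the general fiber. Hence $I \otimes (\det I)^{-1}$ lies in some $X_s(n)$.
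\end{proof}

By \cite[Theorem 1.1]{Br}, $X_s(n)$ is a fine moduli space which is smooth, projective and irreducible of dimension $2n$. It is empty for $n<0$. We normalize the universal object $\CI$ to have trivial determinant.

\subsection{Walls}
Call a rational number a \emph{wall} if its denominator is at most $n$.

\begin{lemma} \label{lemma:walls}
\begin{enumerate}
\item[(a)] If $w<w'$ are consecutive walls, then $X_s$ is independent of $s \in [w,w')$.
\item[(b)] The space $X_{s-\varepsilon}$ is obtained by using the interval $[\varphi(s)-1, \varphi(s))$ in the definition of $X_s$.
\item[(c)] We have $X_s \cong X_{1-s-\varepsilon}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I \in X_s(n)$ and suppose that $I|_C$ is unstable. Let $I|_C \to G$ be the quotient by a nonzero proper step of its Harder--Narasimhan filtration. Then $\deg G<0$. The kernel of $\Phi_s I \to \Phi_s G$ is torsion-free and stable on the general fiber. By Lemma~\ref{lemma:gieseker} it defines a point of $X_s(n + \deg G)$. Hence $\deg G \geq -n$.

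Apply this to the first and to the last step. The first factor of $I|_C$ has degree in $[1,n]$ and the last has degree in $[-n,-1]$. So the largest phase is $\varphi(w_1)$ and the smallest is $\varphi(w_2)-1$ for two walls $w_1, w_2$. The condition on the phases says $w_1 \leq s < w_2$. This proves (a). It also proves (b), since only finitely many fibers are unstable.

By (b), dualizing maps $X_s$ to $X_{-s-\varepsilon}$. An autoequivalence which fixes $(1,0)$ and takes $(0,1)$ to $(-1,1)$ increases $s$ by $1$, after normalizing the determinant. This proves (c).
\end{proof}

In particular $M \cong X_s$ for the number $s \in [0,1/2)$ in \eqref{slope}. From now on we only consider $s$ in this interval.

\subsection{The Uhlenbeck contraction} \label{sec:uhlenbeck}
Let $w = a/r$ be a wall in $(0,1/2)$. From here on $r$ denotes its denominator, so $3 \leq r \leq n$. Put $X^+ = X_w$ and $X^- = X_{w-\varepsilon}$. By Lemmas~\ref{lemma:gieseker} and~\ref{lemma:walls}(b), the objects
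\[ \CE^+ = \Phi_w \CI \quad \text{on } S \times X^+, \qquad \CE^- = (\Phi_w \CI)^{\vee} \quad \text{on } S \times X^- \]
identify $X^{\pm}$ with two Gieseker spaces of rank $r$. Their common open subset is the locus of vector bundles.

The Gieseker--Uhlenbeck morphism \cite{Li}, \cite[Section 8.2]{HL} sends a sheaf $E$ to the pair formed by $E^{\vee\vee}$ and the cycle of $E^{\vee\vee}/E$. Dualizing vector bundles identifies the two Uhlenbeck spaces. We obtain morphisms
\[ X^- \xrightarrow{\ \rho^-\ } N \xleftarrow{\ \rho^+\ } X^+ \]
to a normal projective variety. It has irreducible strata $N_\lambda$ indexed by the partitions $\lambda$ with $r|\lambda| \leq n$. The stratum $N_\lambda$ consists of the pairs $(V, \sum_i \lambda_i y_i)$, where the $y_i \in S$ are distinct and $V$ is a vector bundle in a space isomorphic to $X_w(n - r|\lambda|)$.

Over $N_\lambda$ the fiber $F_\lambda$ of $\rho^\pm$ is a product of punctual Quot schemes. It is irreducible, and
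\begin{equation} \label{semismall}
\dim F_\lambda = \sum_i (r \lambda_i - 1) = \tfrac12 \operatorname{codim} N_\lambda
\end{equation}
by \cite{EL, Bar}. A punctual Quot scheme has no odd cohomology, and its $H_2$ is generated by a line \cite[Section 3]{NY}. By \eqref{semismall} the exceptional loci have codimension $r-1 \geq 2$. Hence all the $X_s$ are isomorphic in codimension one.

Along a line in a fiber of $\rho^+$, the family $\CE^+$ is the kernel of a surjection from a constant family onto $\CO_y \boxtimes \CO_{\p^1}(1)$. Since $\ch(\Phi_w^{-1} \CO_y) = (0,-af,r)$, this line has class
\[ \gamma = -af + rA. \]
Dually, the lines contracted by $\rho^-$ have class $-\gamma$. By the Leray spectral sequence, every class $D \in H^2(X^\pm)$ with $D \cdot \gamma = 0$ is pulled back from $N$.

\subsection{Factorization}
\begin{lemma} \label{lemma:fibration}
The map $S^{[n]} \to \mathrm{Sym}^n \p^1$ induces a morphism $b : X_s \to \mathrm{Sym}^n \p^1$. The support of $b(I)$ is the set of fibers with $I|_C \not\cong \CO_C$. Every curve contracted by $b$ has a class of the form $df+kA$.
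\end{lemma}
\begin{proof}
\'Etale locally on $\p^1$ choose a line bundle $L$ on $S$ which has degree $0$ and is nontrivial on every fiber. The phases of $L^{-1}|_C$ and of $I|_C$ lie in one half-open interval of length $1$. By Serre duality, $R\pi_\ast(\CI \otimes L)$ is therefore locally a two-term complex of rank $0$.

This complex is acyclic at $(C,I)$ if $I|_C \cong \CO_C$. Conversely, if it is acyclic there, then the Fourier--Mukai transform of $I|_C$ has finite support. So $I|_C$ is semistable. Being perfect of rank $1$ with trivial determinant, it is $\CO_C$.

The determinant of the complex thus cuts out a divisor which is quasi-finite over $X_s$ and has the stated support. At an ideal sheaf $I_Z$ it equals $\pi_\ast [Z]$. Hence it does not depend on $L$, and it defines $b$.

Finally, $D(\alpha) = -\pr_\ast(\ch_2(\CI) \alpha)$. Along a contracted curve $\CI$ is trivial outside finitely many fibers of $\pi$, and these are irreducible. So the degree of $D(\alpha)$ is proportional to $\alpha \cdot f$.
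\end{proof}

\begin{lemma} \label{lemma:factorization}
\begin{enumerate}
\item[(a)] Let $b_1, b_2$ be effective divisors on $\p^1$ of degrees $n_1, n_2$ with disjoint supports. Over an \'etale neighborhood of $b_1+b_2$ we have
\[ X_s(n_1+n_2) \cong X_s(n_1) \times X_s(n_2). \]
\item[(b)] There is an elliptic K3 surface $S_0$, with a section and integral fibers, which has the following property. For all but finitely many $x \in \p^1$ there is a point $x_0$ such that, for all $m$, the spaces $X_s(m)$ for $S$ and for $S_0$ become isomorphic over a common \'etale neighborhood of $m x$ and $m x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a family of objects over a base $T$, with trivialized determinant. Outside the divisor $b \subset \p^1 \times T$ it is a line bundle, so it is canonically trivial there. Such families can therefore be cut and glued along \'etale covers of $\p^1 \times T$. After applying $\Phi_s$, this is ordinary descent for coherent sheaves. The cover by the complements of the two parts of $b$ gives (a).

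For (b), take $S_0$ with nonconstant $j$-invariant if $S$ has nonconstant $j$-invariant. Otherwise the singular fibers of $S$ are cuspidal, so $j=0$, and we take $S_0$ with $j=0$. In both cases there is a curve $U$, \'etale over both bases, on which $S$ and $S_0$ become isomorphic together with their sections. If $b$ is the isomorphic image of a divisor in $U \times T$, then by descent a family is the same as its germ along that divisor. This gives (b).
\end{proof}

These isomorphisms extend the usual ones for Hilbert schemes. In particular they respect $\delta$ and $D(\Sigma)$, which are additive in (a). They commute with taking double duals, so they also respect the contractions $\rho^{\pm}$.

\section{Two-point invariants} \label{sec:twopoint}
Fix $X = X_s(n)$ and a vertical class $\beta \neq 0$. The space $\Mbar = \Mbar_{0,2}(X,\beta)$ has virtual dimension $2n-1$, and $\Lambda_\beta$ is the correspondence $\ev_\ast [\Mbar]^{\vir}$. Let $Z_\beta \subset X \times X$ be the image of $\ev$. Both coordinates of a point $\zeta \in Z_\beta$ lie over the same divisor $b(\zeta)$.

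\subsection{Reduced classes}
Let $\theta$ be a rational section of $K_S$ which is pulled back from $\p^1$. It induces a rational $2$-form $\sigma_\theta$ on $S^{[n]}$, and hence on $X$. This form is linear in $\theta$ and additive under factorization. It is regular and symplectic wherever $b$ avoids the zeros and poles of $\theta$, since this holds on $S^{[n]}$ and can be checked in codimension one.

We use the following results of Kiem and Li \cite{KL}. A $2$-form $\sigma$ defines a cosection of the obstruction sheaf of $\Mbar$, which is surjective at a map $g$ if and only if $\sigma(dg, \cdot) \neq 0$. A cosection which is defined and surjective on an open set localizes the virtual class to the complement. The localized class is invariant under deformations of the cosection.

Where $\sigma_\theta$ is symplectic, its cosection is surjective and defines a reduced class $[\Mbar]^{\red}$ of dimension $2n$. Holomorphic forms are constant along trees of rational curves, so $Z_\beta$ is isotropic for $\sigma_\theta \oplus (-\sigma_\theta)$. Hence $\dim Z_\beta \leq 2n$, and $\ev_\ast [\Mbar]^{\red}$ is an actual cycle. It does not depend on $\theta$: in the pencil through two choices, all but finitely many members are nonzero along a given divisor $b$. We obtain a global $2n$-cycle $L_\beta$ on $Z_\beta$.

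For a local factorization $X = X_1 \times X_2$ we have
\begin{equation} \label{additivity}
L_\beta = L_\beta^{X_1} \times \Delta_{X_2} + \Delta_{X_1} \times L_\beta^{X_2}.
\end{equation}
Indeed, on the maps which are nonconstant in both factors there are two independent cosections, so the reduced class vanishes there.

We refine $L_\beta$ by recording the point of $\p^1$ over which the curve moves. The space
\[ \wZ_\beta = \{ (x,\zeta) \in \p^1 \times Z_\beta \mid x \in b(\zeta) \} \]
is finite over $Z_\beta$. Let $(x,\zeta)$ be a general point of a component of dimension $2n$. Factor $X = X_1 \times X_2$ near $b(\zeta)$, with $X_1$ belonging to the part of $b(\zeta)$ supported at $x$. Give the component the coefficient of $L_\beta^{X_1} \times \Delta_{X_2}$ at $\zeta$. This defines a $2n$-cycle $\wL_\beta$ on $\wZ_\beta$.

By \eqref{additivity}, $\wL_\beta$ pushes forward to $L_\beta$. By definition, every local factorization satisfies
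\begin{equation} \label{marked}
\wL_\beta = \wL_\beta^{X_1} \times \Delta_{X_2} \quad \text{near the points with } x \in b_1.
\end{equation}

\subsection{Localization}
Let $K = c_1(\CO_{\p^1}(\chi-2))$, so that $K_S = \pi^{\ast} K$.

\begin{prop} \label{prop:localization}
We have $\ev_\ast [\Mbar]^{\vir} = - \pr_\ast ( K \cap \wL_\beta )$ in $H_{4n-2}(Z_\beta)$.
\end{prop}
\begin{proof}
Choose $\theta$ with $|\chi-2|$ simple zeros or poles at general points of $\p^1$. The localized virtual class pushes forward to the locus $Z' \subset Z_\beta$ where $b$ meets the divisor of $\theta$.

Let $\wZ^{\circ} \subset \wZ_\beta$ be the dense open set on which the multiplicity of $x$ in $b(\zeta)$ is locally constant. The zeros and poles are general, so $\dim Z' \leq 2n-1$. Let $\zeta$ be a general point of a component of $Z'$ of dimension $2n-1$. For the same reason, $b(\zeta)$ contains exactly one zero or pole $x$, and $(x,\zeta) \in \wZ^{\circ}$. It suffices to compute the coefficient of the localized class at $\zeta$.

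Factor $X = X_1 \times X_2$ by separating the part $mx$ of $b(\zeta)$, and restrict $\Mbar$ to the preimage of a small neighborhood of $\zeta$. The cosection is a sum $\sigma^{(1)} + \sigma^{(2)}$. On the maps which are nonconstant in $X_2$, the cosection $t\sigma^{(1)} + \sigma^{(2)}$ is surjective for all $t$, wherever it is defined. For $t=0$ it is defined everywhere. So these maps do not contribute.

The remaining maps are constant in $X_2$. Let $u$ be a local coordinate at $x$, and write $\theta = u^{\pm 1} \theta_0$ with $\theta_0(x) \neq 0$. Let $\bar u$ be the average of $u$ over $b_1$, which is a regular function on $X_1$. Since $(x,\zeta) \in \wZ^{\circ}$, every map under consideration has $b_1 = mx'$ for a single point $x'$. Consider the cosections
\[ (1-t) \, \sigma_\theta + t \, \bar u^{\pm 1} \sigma_{\theta_0}. \]
At a map with $x' \neq x$, this is the cosection attached to $\big( (1-t) u^{\pm 1} + t \, u(x')^{\pm 1} \big) \theta_0$. That section is nonzero at $x'$, so the cosection is surjective for all $t$.

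We may therefore compute with $\bar u^{\pm 1} \sigma_{\theta_0}$. As $\sigma_{\theta_0}$ is surjective, the definition of the localized Gysin map \cite[Section 2]{KL} gives $\mp \operatorname{div}(\bar u) \cap [\Mbar]^{\red}$. By \eqref{marked}, its pushforward near $\zeta$ is $\mp$ the fiber of $\wL_\beta$ over $x$. Summing over the zeros and poles proves the claim.
\end{proof}

The next statement is the analogue of the vanishing of Hu, Li and Qin \cite{HLQ}.

\begin{prop} \label{prop:vanishing}
If $p_g(S)>0$, the Gromov--Witten invariants of $X$ vanish in all classes which are not vertical.
\end{prop}
\begin{proof}
Let $\theta \neq 0$ be holomorphic, and let $g$ be a stable map in such a class. Take a general point of a component on which $b \circ g$ is nonconstant. Near its image, factor $X = X_1 \times X_2$ with $X_1$ belonging to the part of $b$ at the zeros of $\theta$. Then $g$ is nonconstant in $X_2$, where $\sigma_\theta$ is symplectic. So the cosection is surjective at every $g$.
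\end{proof}

\section{The Uhlenbeck flop} \label{sec:flop}
We keep the notation of Section~\ref{sec:uhlenbeck}, and write $\Lambda^\pm_\beta$ and $L^\pm_\beta$ for the correspondences on $X^\pm$. This section proves the following result.

\begin{thm} \label{thm:flop}
There is a $2n$-cycle $\Gamma_w$ on $X^- \times_N X^+$, equal to the diagonal over the open stratum, which induces an isometry $H^\ast(X^-) \to H^\ast(X^+)$. Under this isometry:
\begin{enumerate}
\item[(a)] $\Lambda^-_\beta = \Lambda^+_\beta$ for every vertical class $\beta$ which is not a multiple of $\gamma$.
\item[(b)] For every $D \in H^2$, the two series
\[ D \cup_{X^\pm} + \sum_{m>0} (D \cdot (\pm m\gamma)) \, z^{\pm m \gamma} \Lambda^\pm_{\pm m \gamma} \]
are expansions of the same rational function of $z^\gamma$.
\end{enumerate}
\end{thm}

\subsection{The correspondence}
Let $P^\pm = R\rho^\pm_\ast \BQ[2n]$. By \cite[Section 8.6]{CG} we have
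\[ \Hom(P^-, P^+[i]) = H_{4n-i}(X^- \times_N X^+), \]
and likewise for the other choices of signs. Composition corresponds to convolution.

By \eqref{semismall} the maps $\rho^\pm$ are semismall, and their fibers are irreducible. The decomposition theorem gives $P^\pm \cong \bigoplus_\lambda \IC_\lambda$, where $\IC_\lambda$ is the intersection complex of $\overline{N}_\lambda$; see \cite{Bar, dCM}. The inclusion $\iota_\lambda^\pm : \IC_\lambda \to P^\pm$ is given by the fundamental class of
\[ Y^\pm_\lambda = (\rho^\pm)^{-1}(N_\lambda). \]
Its transpose is integration along $F_\lambda$, and $(\iota^\pm_\lambda)^t \iota^\pm_\lambda$ is a nonzero number $e_\lambda^\pm$. Proposition~\ref{prop:diagonal} below shows that $e_\lambda^+ = e_\lambda^-$.

\begin{defn} \label{defn:gamma}
Let $\Gamma_w : P^- \to P^+$ be the isomorphism with $\Gamma_w \circ \iota^-_\lambda = (-1)^{\dim F_\lambda} \iota^+_\lambda$ for all $\lambda$.
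\end{defn}

Since $e_\lambda^+ = e_\lambda^-$, the map $\Gamma_w$ respects the self-dualities of $P^\pm$, so it induces an isometry. The definition is local on $N$ and multiplicative in products. Hence $\Gamma_w$ is compatible with Lemma~\ref{lemma:factorization}, if we let it be the identity on a factor $X_s(m)$ with $m<r$.

A morphism $\psi : P^\pm \to P^\pm[2]$ has matrix entries $\IC_\lambda \to \IC_\mu[2]$.

\begin{lemma} \label{lemma:ext}
\begin{enumerate}
\item[(a)] Restriction to $N_\lambda$ gives an isomorphism $\Hom(\IC_\lambda, \IC_\lambda[2]) \cong H^2(N_\lambda)$.
\item[(b)] If $\psi$ vanishes near some point of every stratum, then its off-diagonal entries are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The strata have even complex dimension, and the stalks of $\IC_\lambda$ lie in even degrees. So the support conditions improve by one. If $i$ is the inclusion of a closed union of strata in $\overline{N}_\lambda \setminus N_\lambda$, then
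\[ i^\ast \IC_\lambda \in {}^pD^{\leq -2}, \qquad i^! \IC_\lambda \in {}^pD^{\geq 2}. \]
Hence $\Hom(i^\ast \IC_\lambda, i^! \IC_\lambda[k]) = 0$ for $k \leq 3$. The long exact sequence for the open subset $N_\lambda \subset \overline{N}_\lambda$ gives (a).

For $\lambda \neq \mu$, let $i$ be the inclusion of $\overline{N}_\lambda \cap \overline{N}_\mu$. Then
\[ \Hom(\IC_\lambda, \IC_\mu[2]) = \Hom(i^\ast \IC_\lambda, i^! \IC_\mu[2]). \]
This vanishes unless one closure contains the other. If $N_\mu \subset \overline{N}_\lambda$, it equals $\Hom({}^pH^{-2} i^\ast \IC_\lambda, \IC_\mu)$. A nonzero map to the simple object $\IC_\mu$ is surjective, so it is nonzero near every point of $N_\mu$. The other case is dual.
\end{proof}

We view the diagonal entries of $\psi$ as the classes $e_\lambda^{-1} \iota_\lambda^t \psi \iota_\lambda \in H^2(N_\lambda)$.

\subsection{Instantons}
Let $\mathcal{M}(r,j)$ be the moduli space of framed sheaves of rank $r \geq 2$ and second Chern class $j$ on $\p^2$. It carries an action of $\mathrm{GL}_2 \times \mathrm{GL}_r$. Let $\hbar = c_1(T\BC^2)$, and let $a_1, \dots, a_r$ be the framing weights. Let $\tau$ be the first Chern class of the tautological bundle of rank $j$, and put
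\[ \xi = \tau - \frac{j}{r} \sum_i a_i - \frac{j}{2} \hbar. \]
Let $Y \subset \mathcal{M}(r,j)$ be the locus of subsheaves of $\CO^{\oplus r}$ whose quotient is supported at a single point. We write $z^\gamma$ for the Novikov variable of a line, and put $Q = (-1)^r z^\gamma$.

\begin{thm}[Maulik--Okounkov] \label{thm:MO}
In the equivariant quantum cohomology of $\mathcal{M}(r,j)$,
\[ \frac{([Y], \xi \cup [Y])}{([Y],[Y])} = - \frac{r j^2}{2} \hbar, \qquad \xi \ast [Y] - \xi \cup [Y] = - r j^2 \hbar \, \frac{Q^j}{1-Q^j} \, [Y]. \]
\end{thm}
\begin{proof}
These are matrix entries of \cite[Theorem 14.1.1]{MO}. The stable envelope identifies the localized cohomology with a tensor product of $r$ Fock spaces. Under it, Baranovsky's Heisenberg operators become the sums over the $r$ factors \cite[Section 12.2]{MO}. Let $v_i$ be the vector with a single part $j$ in the $i$-th factor. Up to scalars, $[Y] = \sum_i v_i$, and pairing with $[Y]$ takes the sum of the coefficients of the $v_i$.

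The cited theorem writes $\tau \ast$ as the sum of a cubic, a quadratic and a purely quantum operator. The cubic one changes the number of parts. On the span of the $v_i$ the quadratic one is triangular. Its diagonal entries are $j a_i - \binom{j}{2} \hbar$, and its $\binom{r}{2}$ further entries equal $-j^2 \hbar$. All $r^2$ entries of the purely quantum operator equal $-j^2 \hbar \, Q^j/(1-Q^j)$. Summing these entries gives both formulas.
\end{proof}

We return to $X^\pm$. For a sheaf $E$ of rank $r$, let $\kappa_3(E)$ be the part of $\ch(E) e^{-c_1(E)/r}$ of complex degree $3$. Put
\[ \xi^\pm = - \pr_\ast \kappa_3(\CE^\pm) \in H^2(X^\pm). \]
Then $\xi^+ \cdot \gamma = 1$, and $\xi^+$ corresponds to $-\xi^-$ under $H^2(X^+) = H^2(X^-)$. On $S \times N_\lambda$ let $\CV$ be the universal double dual of $\CE^+$. Let $K_i$ be the pullback of $K_S$ by the point $y_i$.

\begin{prop} \label{prop:diagonal}
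We have $e^+_\lambda = e^-_\lambda$. The diagonal entry at $\lambda$ of the cup product with $\xi^\pm$ is
\[ \mp \pr_\ast \kappa_3(\CV) + \frac{r}{2} \sum_i \lambda_i^2 K_i. \]
\end{prop}
\begin{proof}
We treat $X = X^+$; for $X^-$ replace $\CV$ by its dual. Pass to the finite cover of $N_\lambda$ which orders the points. The number $e_\lambda$ and the class $\iota_\lambda^t \xi^+ \iota_\lambda$ are the fiber integrals of $1$ and $\xi^+$ against the refined self-intersection of $Y_\lambda$. The map $Y_\lambda \to N_\lambda$ is locally trivial with smooth base. By \cite[Proposition 6.1]{Ful} the self-intersection is therefore the appropriate graded piece of
\begin{equation} \label{segre}
c(T_X|_{Y_\lambda} - T_{N_\lambda}) \cap s(Y_\lambda, \, Y_\lambda \times_{N_\lambda} Y_\lambda).
\end{equation}

Let $\CQ_i$ be the universal quotient of $\CV$ at $y_i$. In the $K$-theory of $Y_\lambda$,
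\[ T_X|_{Y_\lambda} - T_{N_\lambda} = \sum_i \big( R\Hom(\CV,\CQ_i) + R\Hom(\CQ_i,\CV) - R\Hom(\CQ_i,\CQ_i) - T_{y_i}S \big). \]
By Grothendieck--Riemann--Roch,
\[ \xi^+|_{Y_\lambda} = - \pr_\ast \kappa_3(\CV) + \sum_i \Big( c_1(\pr_\ast \CQ_i) - \frac{\lambda_i}{r} c_1(\CV_{y_i}) + \frac{\lambda_i}{2} K_i \Big). \]

Consider the principal bundle on $N_\lambda$ of finite jets, at the points $y_i$, of coordinates on $S$ and of frames of $\CV$. The bundle $Y_\lambda$ is associated to it, with fiber $F_\lambda$. The class \eqref{segre} and the last sum come from equivariant classes on $F_\lambda$ which do not depend on $S$ or $\CV$. The structure group is a unipotent extension of $\prod_i (\mathrm{GL}_2 \times \mathrm{GL}_r)$.

Hence the fiber integrals equal the corresponding equivariant integrals on $\prod_i \mathcal{M}(r,\lambda_i)$, with $\hbar$ replaced by $-K_i$ in the $i$-th factor. The first formula of Theorem~\ref{thm:MO} gives the claim.
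\end{proof}

\subsection{K3 surfaces}
We first note that, for any $S$, the fiber product $X^- \times_N X^+$ is isotropic for the forms $\sigma_\theta \oplus (-\sigma_\theta)$. Indeed, $\sigma_\theta$ restricted to $Y^\pm_\lambda$ is pulled back from $N_\lambda$, because the fibers are rationally chain connected. The two resulting forms on $N_\lambda$ agree, because the closure of the graph of the flop surjects onto $N$.

A composition of isotropic correspondences is isotropic. So $\Gamma_w \circ L^-_\beta$ and $L^+_\beta \circ \Gamma_w$ are supported in dimension at most $2n$, and they are well-defined cycles. The same holds for $\wL^\pm_\beta$.

\begin{prop} \label{prop:K3}
Assume that $S$ is a K3 surface.
\begin{enumerate}
\item[(a)] Analytically near a point of $N_\lambda$, the map $\rho^\pm$ is the product of a manifold with the Uhlenbeck contractions of the spaces $\mathcal{M}(r,\lambda_i)$.
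\item[(b)] The morphism $\Gamma_w : P^- \to P^+$ commutes with the cup product by every class in $H^2$.
\item[(c)] If $\beta$ is vertical and not a multiple of $\gamma$, then $\Gamma_w \circ L^-_\beta = L^+_\beta \circ \Gamma_w$ as cycles.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The Uhlenbeck contraction is the contraction at a wall in the space of Bridgeland stability conditions. The polystable objects are $V \oplus \bigoplus_i \CO_{y_i}[-1]^{\oplus \lambda_i}$; see \cite[Section 8]{BM} and \cite{Taj}. On a K3 surface, such a contraction is analytically locally the GIT resolution of the quiver variety of the Ext-quiver \cite{AS}. Here the vertex $V$ has dimension $1$, and its loops give a smooth factor. Each vertex $y_i$ has one loop and is joined to $V$ by $r$ edges. This is the ADHM description of $\prod_i \mathcal{M}(r,\lambda_i)$.

(b) The $X^\pm$ are projective hyperk\"ahler manifolds. By \cite[Theorem 2.2]{Nam}, the contractions $\rho^\pm$ extend to the universal deformations, and the maps $\Def(X^\pm) \to \Def(N)$ are finite and surjective. Choose a disc through the origin of $\Def(X^-)$ on which $\gamma$ is a Hodge class only at the origin. After a finite base change it lifts to $\Def(X^+)$. We obtain families $\CX^- \to \CN \leftarrow \CX^+$ over the disc.

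A curve contracted by $\CX^-_t \to \CN_t$ lies near a fiber of $\rho^-$, so its class is a nonzero multiple of $\gamma$. There is no such curve for $t \neq 0$, so this map is an isomorphism. Then the crepant morphism $\CX^+_t \to \CN_t$ is an isomorphism too.

Let $\Gamma_0$ be the specialization of the graphs of $\CX_t^- \cong \CX^+_t$. As a morphism $P^- \to P^+$, it identifies both complexes with the nearby cycles of $\CN$. It therefore commutes with the cup product by classes in $H^2$. On stalks it induces ring isomorphisms between the cohomology of the fibers.

The two fibers over a point of $N_\lambda$, polarized by $\xi^-$ and $\xi^+$, are isomorphic. The ring isomorphism takes $\xi^-$ to $-\xi^+$. So it multiplies the integral over the fiber by $(-1)^{\dim F_\lambda}$. This shows $\Gamma_0 = \Gamma_w$, for every choice of the disc, and proves (b).

(c) The Hodge loci of $\beta$ and $\gamma$ in $\Def(X^-)$ are distinct smooth hypersurfaces. So we can choose the disc inside the Hodge locus of $\beta$. By deformation invariance of the reduced class, $L_\beta^\pm$ is the specialization of the reduced two-point cycle of $\CX^\pm_t$. These cycles agree for $t \neq 0$. Specialization commutes with convolution \cite[Section 2.7]{CG}, which proves (c).
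\end{proof}

\subsection{Classes which are not contracted}
\begin{proof}[Proof of Theorem~\ref{thm:flop}(a)]
Consider the $2n$-cycle
\[ \Xi = \Gamma_w \circ \wL^-_\beta - \wL^+_\beta \circ \Gamma_w \quad \text{on } \p^1 \times X^- \times X^+. \]
By Proposition~\ref{prop:localization}, it suffices to show that no component of $\Xi$ dominates $\p^1$.

Suppose that one does, and let $(x,\zeta)$ be a general point of it. Let $m$ be the multiplicity of $x$ in $b(\zeta)$, and split off the corresponding factor $X_1^\pm$. By \eqref{marked} and the multiplicativity of $\Gamma_w$, the cycle $\Xi$ is locally the product of the cycle $\Xi_1$ for $X^\pm_1$ with the correspondence $\Gamma_w$ of the other factor.

So $\Xi_1$ has a component along which $b = mx$. On this locus the point $x$ is determined by $b$. Hence the component survives, with the same coefficient, in the pushforward
\[ \Gamma_w \circ L^-_\beta - L^+_\beta \circ \Gamma_w \quad \text{on } X^-_1 \times X_1^+. \]
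But $x$ is a general point of $\p^1$. By Lemma~\ref{lemma:factorization}(b) and Proposition~\ref{prop:K3}(c), this cycle vanishes near $mx$. This is a contradiction.
\end{proof}

\subsection{Contracted classes}
By Lemma~\ref{lemma:ext}(a), for every $j \geq 1$ there is a unique diagonal morphism $\sK_j : P^\pm \to P^\pm[2]$ whose entry at $\lambda$ is $\sum_{i : \lambda_i = j} K_i$. It commutes with $\Gamma_w$. Put
\[ Q = (-1)^r z^\gamma = q^{-a} p^r. \]

\begin{prop} \label{prop:contracted}
We have
\begin{align}
\Gamma_w^{-1} \circ (\xi^+ \cup) \circ \Gamma_w + (\xi^- \cup) & = \sum_{j \geq 1} r j^2 \, \sK_j, \label{cup change} \\
\sum_{m > 0} m \, z^{\pm m\gamma} \Lambda^{\pm}_{\pm m \gamma} & = \sum_{j \geq 1} r j^2 \frac{Q^{\pm j}}{1 - Q^{\pm j}} \, \sK_j. \label{extremal}
\end{align}
\end{prop}
\begin{proof}
We prove both identities for morphisms of complexes on $N$. Let $\nu = (V, \sum_i \lambda_i y_i)$ be a general point of a stratum. By Lemma~\ref{lemma:fibration}, the support of $b(\nu)$ consists of the points $\pi(y_i)$ and the points over which $V$ is unstable. These points are distinct, and they avoid any given finite subset of $\p^1$. By Lemma~\ref{lemma:factorization}, the flop near $\nu$ is a product of open subsets of flops for K3 surfaces, one for each of these points.

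By Proposition~\ref{prop:K3}(b), $\Gamma_w$ commutes with $\delta$ near $\nu$. The class $\xi^+ - \delta/r$ is pulled back from $N$. So the left side of \eqref{cup change} vanishes near $\nu$, and it is diagonal by Lemma~\ref{lemma:ext}(b). By Proposition~\ref{prop:diagonal} its entry at $\lambda$ is $r \sum_i \lambda_i^2 K_i$. This proves \eqref{cup change}.

For \eqref{extremal} we take the upper sign; the other case is the same. By Proposition~\ref{prop:localization}, $\Lambda_{m\gamma}$ is a class on $X^+ \times_N X^+$ which is supported where $b$ meets a finite subset of $\p^1$. So it vanishes near $\nu$ and is diagonal. Its entry at $\lambda$ is the pushforward of $-K \cap \Theta_m$, where
\[ \Theta_m = e_\lambda^{-1} \, \iota_\lambda^t \circ \wL_{m\gamma} \circ \iota_\lambda. \]
This is a cycle of top dimension on the space $\{ (x,\nu) \mid \nu \in N_\lambda, \ x \in b(\nu) \}$, which is finite over $N_\lambda$.

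We compute $\Theta_m$ over a general point $\nu$. Let $X_1$ be the factor belonging to $x \in b(\nu)$. By \eqref{marked}, the coefficient of $\Theta_m$ at $(x,\nu)$ is the scalar by which $L_{m\gamma}^{X_1}$ acts on the summand of the stratum through $\nu$.

If $x$ is not one of the $\pi(y_i)$, the contraction of $X_1$ is locally an isomorphism, and the scalar is $0$. If $x = \pi(y_i)$, Proposition~\ref{prop:K3}(a) identifies the scalar with the eigenvalue $c_m$ on $[Y]$ of the reduced two-point cycle of $\mathcal{M}(r,\lambda_i)$. As in Section~\ref{sec:twopoint}, this cycle does not depend on the symplectic form. The equivariant virtual class of $\mathcal{M}(r,\lambda_i)$ is $\hbar$ times the reduced class. So the second formula of Theorem~\ref{thm:MO} gives
\[ \sum_{m>0} m \, c_m z^{m\gamma} = - r \lambda_i^2 \frac{Q^{\lambda_i}}{1-Q^{\lambda_i}}. \]
Multiplying by $-K_i$ and summing over $i$ proves \eqref{extremal}.
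\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flop}(b)]
If $D \cdot \gamma = 0$, then $D$ is pulled back from $N$ and commutes with $\Gamma_w$. It remains to treat $D = \xi^+ = -\xi^-$. By Proposition~\ref{prop:contracted} both series are rational, and their difference is
\[ \sum_{j} r j^2 \Big( 1 + \frac{Q^j}{1-Q^j} + \frac{Q^{-j}}{1-Q^{-j}} \Big) \sK_j = 0. \qedhere \]
\end{proof}

\section{Proof of the main results} \label{sec:proof}
\subsection{Crossing the walls}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M \cong X_s$ by Lemmas~\ref{lemma:gieseker} and~\ref{lemma:walls}. Let $\Gamma$ be the composition of the $\Gamma_w$ over the walls $0 < w \leq s$. It is a graded isometry. It fixes $H^0$ and $H^2$, because each $\Gamma_w$ is the identity outside codimension $2$.

We prove \eqref{classical} and \eqref{quantum} for $X_s$ by induction on the number of walls. With no walls, this is Theorem~\ref{thm:OP}. Assume the formulas for $X^- = X_{w-\varepsilon}$, where $w=a/r$. The terms which change in passing to $X_w$ are those with $(d,k) = (ja,-jr)$ for $j \geq 1$. By Theorem~\ref{thm:flop}(a), formula \eqref{quantum} holds for $X^+$ in all classes which are not multiples of $\gamma$.

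By the inductive hypothesis, the series of Theorem~\ref{thm:flop}(b) for $X^-$ is
\[ D \cup_{X^-} - \sum_{j \geq 1} \big( D \cdot (-j\gamma) \big) \, T_{ja,-jr} \, \frac{Q^{-j}}{1-Q^{-j}}. \]
Expanding it in positive powers of $Q$, we find that the series for $X^+$ is
\[ D \cup_{X^-} + \sum_{j \geq 1} \big( D \cdot (-j\gamma) \big) \, T_{ja,-jr} \Big( 1 + \frac{Q^{j}}{1-Q^{j}} \Big). \]
The constant term gives \eqref{classical} for $X^+$. For $D \cdot \gamma \neq 0$, the other terms show that the multiples of $\gamma$ contribute $\sum_j T_{ja,-jr} \log(1-Q^j)$ to $\sQ^{X^+}$. This is \eqref{quantum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The sum
\[ D \cup \ - \sum_{(d,k) \in R} \big( D \cdot (df+kA) \big) \, T_{d,k} \, \frac{q^d p^k}{1 - q^d p^k} \]
converges to a meromorphic function for $|q|<1$ and $p \neq 0$, since $|k| \leq n$ and $T_{d,k}$ is polynomial in $d$. By \eqref{divisor} and Theorem~\ref{thm:OP}, its expansion near $|p| = |q|^{\varepsilon}$ is $D \ast_\pi$ on $S^{[n]}$. By Theorem~\ref{thm:main}, its expansion near $|p| = |q|^{s'}$, for $s'$ slightly larger than $s$, is $D \ast_\pi$ on $M$. The last assertion is Proposition~\ref{prop:vanishing}.
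\end{proof}

\begin{rmk}
Comparing with \eqref{extremal}, we see that on $X^\pm$ the operator $T_{ja,-jr}$ becomes $-rj \, \sK_j$. So for $0 < a/r < 1/2$, the poles of the quantum product of $S^{[n]}$ along $(q^a p^{-r})^j = 1$ are governed by the point singularities of sheaves of rank $r$.
\end{rmk}

\subsection{A basic check} \label{sec:check}
The first flop occurs for $n=3$ and $w=1/3$, where $M = X_{1/3}$ parametrizes sheaves of rank $3$. The exceptional locus $Y \subset S^{[3]}$ consists of the subschemes contained in a fiber. It is a $\p^2$-bundle $\rho : Y \to S$ with normal bundle $\Omega_\rho \otimes K_S^{-1}$, and its lines have class $f - 3A$. Proposition~\ref{prop:localization} and Theorem~\ref{thm:OP} give
\[ T_{1,-3} = \Lambda_{f-3A} = -K_S \cap [Y \times_S Y]. \]

Take $D = D(\Sigma)$. Then $\rho_\ast D^2 = 1$ and $f \cdot \rho_\ast D^3 = 1$. Since $K_S^2=0$, formula \eqref{classical} predicts
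\begin{equation} \label{check}
\int_M D^6 - \int_{S^{[3]}} D^6 = \sum_{i+j=5} (T_{1,-3} D^i, D^j) = -2(\chi-2).
\end{equation}

This can be verified directly. The two spaces have a common blow-up, with exceptional divisor $G$. If $D'$ denotes the pullback of $D$ from $M$, then $D' = D + G$. Let $Y' \to S$ be the dual $\p^2$-bundle. Then $G \subset Y \times_S Y'$ is the incidence divisor, of class $D - D' - K_S$. Hence the left side of \eqref{check} is
\[ \int_{Y \times_S Y'} (D - D' - K_S) \sum_{i+j=5} D^i D'^j = - \int_{Y \times_S Y'} K_S \, (D^3 D'^2 + D^2 D'^3) = -2(\chi-2). \]

\end{document}
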